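# Irreducible components of module varieties: transfer by open immersions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huisgen-Zimmermann and Goodearl showed that unirationality, normality and smoothness can be transferred from the small affine varieties $\mathfrak{Grass}(\sigma)$ to the larger varieties parametrizing the modules over a finite dimensional algebra $A$. We give a short, self-contained proof. It rests on one computation in an affine chart of a Grassmannian, which shows in particular that the affine variety $\operatorname{Rep}(A,\mathbf d)$ is an open subset of its projective counterpart $\mathrm{GRASS}(A,\mathbf d)$. Corresponding components are therefore birational, so rationality transfers as well. We also recover their theorem on self-injective algebras with vanishing radical cube, with "rational" in place of "unirational", and their projective equations.

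## 1. Introduction and conventions

The modules with dimension vector $\mathbf d$ over a finite dimensional algebra $A$ are parametrized by an affine variety $\operatorname{Rep}(A,\mathbf d)$ of matrices, and also by a projective variety $\mathrm{GRASS}(A,\mathbf d)$ of submodules of a projective module. Bongartz and Huisgen-Zimmermann [3, Proposition C] matched the action-stable subsets of the two by means of an auxiliary variety with an action of a product of groups. The projective side was then analyzed in [1] and [8] through affine varieties $\mathfrak{Grass}(\sigma)$, indexed by path bases $\sigma$ called skeleta.

The central result of Huisgen-Zimmermann and Goodearl in [9] is a transfer theorem, stated there as Theorems 3.2 and 3.3. It carries unirationality, normality and smoothness from the $\mathfrak{Grass}(\sigma)$ to the larger varieties. Its proof uses the correspondence of [3], the invariance of local properties under smooth equivalence, and the coordinatization theorems [8, Theorems 3.12 and 3.17]. The later accounts [6, Section 2] and [7, Section 7] also pass between the two settings by way of [3].

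The present proof uses none of these results. The idea is to allow *any* set of paths closed under initial subpaths to serve as a basis, whether or not it reflects the radical layering. The resulting chart of $\mathrm{GRASS}(A,\mathbf d)$ can be written down at once. The set of all paths of length zero, and a skeleton $\sigma$ with layering $\mathbb S$, give respectively
$$\operatorname{Rep}(A,\mathbf d)\ \overset{\text{open}}{\subseteq}\ \mathrm{GRASS}(A,\mathbf d)\qquad\text{and}\qquad \mathfrak{Grass}(\sigma)\times\mathbb A^m\ \overset{\text{open}}{\subseteq}\ \mathrm{GRASS}(\mathbb S).$$
The transfer theorem thus becomes a comparison of open subsets of a single irreducible variety. This also yields the converses of the one-way implications (I)(2) and (II)(2) in [9, Theorem 3.2], and the rationality statement for truncated path algebras that was expected in [1, Section 5].

The charts themselves are not new. For path algebras without relations, charts indexed by forests appear in work of Reineke [10] and of Engel and Reineke [4, Section 7]. For skeleta, our Lemma 2.1 recovers the product decomposition of [8, Theorem 3.17] and the embedding of [9, Lemma 3.1]. Grassmannians of submodules are identified with moduli of framed modules by Fedotov [5] and Shipman [11]. What we add is the observation that $\operatorname{Rep}(A,\mathbf d)$ is itself one of the charts, and that this makes the transfer machinery unnecessary.

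**Outline of the article.** Section 2 contains the definitions and the chart computation. Section 3 proves the transfer theorem. Sections 4 and 5 treat the two remaining theorems of [9], on self-injective algebras and on projective equations.

**Conventions.** Let $K$ be an algebraically closed field and $A=KQ/I$, where $Q$ is a finite quiver with vertices $e_1,\dots,e_n$ and $I$ is an admissible ideal. The radical of $A$ is $J$, and its Loewy length is $L+1$. Paths compose from right to left. Modules are finite dimensional left modules, and varieties are reduced. An irreducible variety is *unirational* if its function field embeds over $K$ in a purely transcendental extension of $K$.

The *radical layering* of a module $M$ is $\mathbb S(M)=(J^lM/J^{l+1}M)_{0\le l\le L}$, with terms taken up to isomorphism. Fix $\mathbf d=(d_1,\dots,d_n)$, let $d=\sum d_i$, and set
$$\mathbf P=\bigoplus_{1\le r\le d}Az_r .$$
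Here $Az_r$ is a copy of $Ae(r)$ with generator $z_r$ corresponding to the vertex $e(r)$, and each $e_i$ occurs $d_i$ times among the $e(r)$.

The symbol $\mathbb S=(\mathbb S_0,\dots,\mathbb S_L)$ denotes a sequence of semisimple modules with total dimension vector $\mathbf d$. When $\mathbb S$ is given, we number the $z_r$ so that $P=\bigoplus_{r\le t}Az_r$ is a projective cover of $\mathbb S_0$, and we put $P'=\bigoplus_{r>t}Az_r$.

A *path in* $\mathbf P$ is a formal symbol $pz_r$, where $p$ is a path of $Q$ starting in $e(r)$. It has the length and end point of $p$, and it is a *path in* $P$ if $r\le t$. The same symbol denotes the corresponding element of $\mathbf P$.

## 2. The parametrizing varieties and their charts

### A. Overview

The points of $\operatorname{Rep}(A,\mathbf d)$ are the module structures $x=(x_\alpha)$ on a vector space $V=\bigoplus_i e_iV$ with $\dim e_iV=d_i$. Thus there is one linear map $x_\alpha$ for each arrow $\alpha$, subject to the relations in $I$. We write $V_x$ for the module and $x_p$ for the action of a path $p$.

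The points of $\mathrm{GRASS}(A,\mathbf d)$ are the submodules $C\subseteq\mathbf P$ such that $\mathbf P/C$ has dimension vector $\mathbf d$. They form a closed subvariety of a Grassmannian.

Prescribing the radical layering $\mathbb S$ amounts to prescribing certain ranks. It therefore defines locally closed subvarieties $\operatorname{Rep}(\mathbb S)$ and $\mathrm{GRASS}(\mathbb S)$. Finally, $\mathfrak{Grass}(\mathbb S)$ is the variety of submodules $C\subseteq P$ with $\mathbb S(P/C)=\mathbb S$. We regard it as a closed subvariety of $\mathrm{GRASS}(\mathbb S)$ via $C\mapsto C\oplus P'$.

### B. Orbits

The group $\operatorname{Aut}_A(\mathbf P)$ acts on $\mathrm{GRASS}(A,\mathbf d)$, and $\operatorname{Aut}_A(P)$ acts on $\mathfrak{Grass}(\mathbb S)$. Both groups are connected, being open in vector spaces. We need two standard facts about these actions.

**(O1)** *Two points lie in the same orbit exactly when they represent isomorphic modules.*

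Indeed, an epimorphism from a projective module onto $M$ is a projective cover on one direct summand and zero on a complement. Given two such epimorphisms $f,f'$ with the same domain, uniqueness of projective covers matches the first summands, and the Krull–Schmidt theorem matches the complements. This gives an automorphism $g$ with $f'g=f$. The other implication is clear.

**(O2)** *Let $Z$ be a stable locally closed subvariety, and let $U\subseteq Z$ be an open subset meeting every orbit in $Z$. Then $Z$ is normal (resp., smooth) if and only if $U$ is. Intersection with $U$ is a bijection between the irreducible components of $Z$ and those of $U$.*

The first claim holds because the translates of $U$ cover $Z$. For the second, each component of $Z$ is stable under the connected group, and so meets $U$.

### C. Forests and skeleta

A *forest* is a set $\sigma$ of paths in $\mathbf P$ which is closed under initial subpaths and has exactly $d_i$ members ending in $e_i$, for each $i$. It defines an open subset
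$$U(\sigma)=\{C\in\mathrm{GRASS}(A,\mathbf d)\mid \sigma\text{ induces a basis of }\mathbf P/C\}.$$

A *skeleton with layering* $\mathbb S$ is a forest of paths in $P$ which has exactly $\dim e_i\mathbb S_l$ members of length $l$ ending in $e_i$, for all $i$ and $l$. For such $\sigma$, put
$$\mathrm{GRASS}(\sigma)=U(\sigma)\cap\mathrm{GRASS}(\mathbb S),\qquad \mathfrak{Grass}(\sigma)=U(\sigma)\cap\mathfrak{Grass}(\mathbb S).$$
These are the varieties so named in [9].

The open sets $\mathfrak{Grass}(\sigma)$ cover $\mathfrak{Grass}(\mathbb S)$. To see this, let $M=P/C$ have layering $\mathbb S$. The paths $z_1,\dots,z_t$ induce a basis of $M/JM$. If some paths of length $l$ induce a basis of $J^lM/J^{l+1}M$, then their extensions by one arrow span the next layer, and we select a basis from among them.

### D. Affine coordinates

Let $\sigma$ be a forest. Take $V$ to be the vector space with basis $\sigma$, graded by end points, and define
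$$R(\sigma)=\{\text{module structures } x \text{ on } V\mid x_\alpha(b)=\alpha b\text{ whenever }b,\alpha b\in\sigma\},\qquad F(\sigma)=\prod_{z_r\notin\sigma}e(r)V .$$
Given $x\in R(\sigma)$ and $v=(v_r)\in F(\sigma)$, put $v_r=z_r$ for the remaining indices, those with $z_r\in\sigma$. Let $f_{x,v}:\mathbf P\to V_x$ be the homomorphism sending each $z_r$ to $v_r$. Explicitly,
$$f_{x,v}(pz_r)=x_p(v_r).\tag{2.1}$$

**Lemma 2.1.** *The map $(x,v)\mapsto\ker f_{x,v}$ is an isomorphism of varieties $R(\sigma)\times F(\sigma)\to U(\sigma)$. The image of $(x,v)$ represents the module $V_x$.*

*Proof.* Induction on length gives $f_{x,v}(b)=b$ for $b\in\sigma$. Hence $f_{x,v}$ is onto, and its kernel lies in $U(\sigma)$.

Conversely, given $C\in U(\sigma)$, let $f_C:\mathbf P\to V$ be the unique linear map with kernel $C$ such that $f_C(b)=b$ for $b\in\sigma$. There is a unique module structure $x$ on $V$ making $f_C$ a homomorphism. So $f_C=f_{x,v}$ for a unique pair $(x,v)\in R(\sigma)\times F(\sigma)$, namely
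$$x_\alpha(b)=f_C(\alpha b),\qquad v_r=f_C(z_r).\tag{2.2}$$
Thus the map is bijective. The matrix entries of $f_C$ are the usual affine coordinates on the open set of the Grassmannian consisting of the complements to the span of $\sigma$. By (2.1) and (2.2), both the map and its inverse are polynomial. $\square$

We apply the lemma to two kinds of forests.

**(i) The forest $\{z_1,\dots,z_d\}$.** Here $R(\sigma)=\operatorname{Rep}(A,\mathbf d)$ and $F(\sigma)$ is a point. From now on we therefore identify $\operatorname{Rep}(A,\mathbf d)$ with an *open subset* of $\mathrm{GRASS}(A,\mathbf d)$. The identification does not change the module that a point represents. By (O1), this open subset *meets every orbit*.

**(ii) A skeleton $\sigma$ with layering $\mathbb S$.** Here $F(\sigma)=\mathbb A^m$, where $m=\sum_i d_i(d_i-\dim e_i\mathbb S_0)$. The module represented by $(x,v)$ does not depend on $v$. Moreover, $\mathfrak{Grass}(\sigma)$ is the slice $v=0$ of $\mathrm{GRASS}(\sigma)$, since $v=0$ means $P'\subseteq\ker f_{x,v}$. By (O1), every stable subvariety $\mathfrak C$ of $\mathrm{GRASS}(A,\mathbf d)$ thus satisfies
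$$\mathfrak C\cap\mathrm{GRASS}(\sigma)\ \cong\ \bigl(\mathfrak C\cap\mathfrak{Grass}(\sigma)\bigr)\times\mathbb A^m.\tag{2.3}$$

## 3. Transfer of birational and local properties

As in [9], components of two parametrizing varieties *correspond* if they represent the same isomorphism classes of modules.

Given $\mathbb S$, let $\Omega$ be the union of the $\mathrm{GRASS}(\sigma)$ over the skeleta with layering $\mathbb S$. It is open in $\mathrm{GRASS}(\mathbb S)$. It contains $\mathfrak{Grass}(\mathbb S)$, and hence meets every orbit in $\mathrm{GRASS}(\mathbb S)$.

**Lemma 3.1.** *For each of the inclusions*
$$\operatorname{Rep}(A,\mathbf d)\subseteq\mathrm{GRASS}(A,\mathbf d),\qquad \operatorname{Rep}(\mathbb S)\subseteq\mathrm{GRASS}(\mathbb S),\qquad \mathfrak{Grass}(\mathbb S)\subseteq\mathrm{GRASS}(\mathbb S),$$
*intersection with the smaller variety is a bijection on irreducible components, and it pairs corresponding components.*

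*Proof.* The first two bijections are instances of (O2).

For the third, consider $\pi:\Omega\to\mathfrak{Grass}(\mathbb S)$, $C\mapsto C\cap P$. For $C\in\Omega$, the natural map $P/(C\cap P)\to\mathbf P/C$ is an isomorphism, so $\pi^{-1}(\mathfrak{Grass}(\sigma))=\mathrm{GRASS}(\sigma)$. On this set, $\pi$ is the projection $(x,v)\mapsto(x,0)$. Thus $\pi$ is a locally trivial $\mathbb A^m$-bundle which restricts to the identity on $\mathfrak{Grass}(\mathbb S)$. The components of $\Omega$ are therefore the preimages of those of $\mathfrak{Grass}(\mathbb S)$. Now apply (O2) to $\Omega$.

In all three cases, the components of the larger variety are stable and the smaller variety meets every orbit. So paired components represent the same modules. $\square$

**Setup.** We treat the two situations of [9] together. Let $\mathfrak C$ be either

- an irreducible component of $\mathrm{GRASS}(\mathbb S)$, or
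- an irreducible component of $\mathrm{GRASS}(A,\mathbf d)$ with *generic radical layering* $\mathbb S$, meaning that $\mathfrak C\cap\mathrm{GRASS}(\mathbb S)$ is dense in $\mathfrak C$.

A generic layering exists because there are only finitely many layerings. In both cases $\mathfrak C\cap\mathrm{GRASS}(\mathbb S)$ is dense and locally closed in $\mathfrak C$, hence open in $\mathfrak C$. By maximality of $\mathfrak C$, it is a component of $\mathrm{GRASS}(\mathbb S)$. Put
$$\mathcal D=\mathfrak C\cap\operatorname{Rep}(A,\mathbf d),\qquad \mathfrak C_0=\mathfrak C\cap\mathfrak{Grass}(\mathbb S),\qquad \mathfrak C(\sigma)=\mathfrak C\cap\mathfrak{Grass}(\sigma),$$
where $\sigma$ ranges over the skeleta with layering $\mathbb S$.

By Lemma 3.1, $\mathcal D$ is the corresponding component of $\operatorname{Rep}(\mathbb S)$, resp. $\operatorname{Rep}(A,\mathbf d)$, and $\mathfrak C_0$ is a component of $\mathfrak{Grass}(\mathbb S)$. All components of these three varieties arise in this way. The $\mathfrak C(\sigma)$ form an open cover of $\mathfrak C_0$, and each nonempty one is a component of $\mathfrak{Grass}(\sigma)$.

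**Theorem 3.2. Unirationality and rationality.**

**(I)** *If $\mathfrak C(\sigma)\ne\varnothing$, then $\mathcal D$, $\mathfrak C$, $\mathfrak C(\sigma)\times\mathbb A^m$ and $\mathfrak C_0\times\mathbb A^m$ are birationally equivalent. In particular, if one of $\mathcal D$, $\mathfrak C$, $\mathfrak C(\sigma)$, $\mathfrak C_0$ is unirational, then all four are.*

**(II)** *Suppose that the components of $\mathfrak{Grass}(\sigma)$ are unirational (resp., rational) for every skeleton $\sigma$ with dimension vector $\mathbf d$. Then so are all components of $\operatorname{Rep}(A,\mathbf d)$ and $\mathrm{GRASS}(A,\mathbf d)$, and those of every $\operatorname{Rep}(\mathbb S)$, $\mathrm{GRASS}(\mathbb S)$ and $\mathfrak{Grass}(\mathbb S)$.*

*Proof.* Both $\mathcal D$ and $\mathfrak C\cap\mathrm{GRASS}(\sigma)\cong\mathfrak C(\sigma)\times\mathbb A^m$ are nonempty open subsets of $\mathfrak C$, and $\mathfrak C(\sigma)$ is a nonempty open subset of $\mathfrak C_0$. This gives the birational equivalences. Adjoining indeterminates to a function field does not affect whether it embeds in a purely transcendental extension of $K$, so (I) follows. For (II), apply (I) to any $\sigma$ with $\mathfrak C(\sigma)\neq\varnothing$. $\square$

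**Theorem 3.3. Normality and smoothness.** *The following statements hold as written, and also with "smooth" in place of "normal".*

**(I)** *$\mathcal D$ is normal if and only if $\mathfrak C$ is normal.*

**(II)** *The following conditions are equivalent:*

1. *$\mathcal D\cap\operatorname{Rep}(\mathbb S)$ is normal; that is, all non-normal points of $\mathcal D$ lie outside $\operatorname{Rep}(\mathbb S)$.*
2. *$\mathfrak C\cap\mathrm{GRASS}(\mathbb S)$ is normal; that is, all non-normal points of $\mathfrak C$ lie outside $\mathrm{GRASS}(\mathbb S)$.*
3. *Every nonempty $\mathfrak C\cap\mathrm{GRASS}(\sigma)$ is normal.*
4. *Every nonempty $\mathfrak C(\sigma)$ is normal.*
5. *$\mathfrak C_0$ is normal.*

*Proof.* The rephrasings in (1) and (2) are valid because the intersections are open in $\mathcal D$ and $\mathfrak C$. Part (I), the equivalence (1)$\Leftrightarrow$(2), and the equivalence (2)$\Leftrightarrow$(3) are (O2), applied respectively to
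$$\mathcal D\subseteq\mathfrak C,\qquad \mathcal D\cap\operatorname{Rep}(\mathbb S)\subseteq\mathfrak C\cap\mathrm{GRASS}(\mathbb S),\qquad \mathfrak C\cap\Omega\subseteq\mathfrak C\cap\mathrm{GRASS}(\mathbb S).$$
The equivalence (3)$\Leftrightarrow$(4) follows from (2.3), since a variety $Y$ is normal (resp., smooth) exactly when $Y\times\mathbb A^m$ is. Finally, (4)$\Leftrightarrow$(5) holds because the $\mathfrak C(\sigma)$ form an open cover of $\mathfrak C_0$. $\square$

This proves the transfer theorem in full. The first choice of $\mathfrak C$ in the setup gives parts (I) of [9, Theorems 3.2 and 3.3], and the second gives parts (II). Our Theorem 3.2(II) contains [9, Theorem 3.2(III)].

## 4. Self-injective algebras with vanishing radical cube

The next theorem contains [9, Theorem 5.4]. The argument in [9] rests on an induction over systems of equations, which is outlined there, and on [1, Theorem 5.3]. We keep its first step, the splitting off of projective-injective summands, and replace the rest by a vector bundle. The base of the bundle is the familiar parametrizing variety for modules killed by $J^2$; compare [1, Section 5] and [2].

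**Theorem 4.1.** *Let $A$ be self-injective with $J^3=0$, and let $\mathbb S$ be the radical layering of some module. Then $\mathfrak{Grass}(\mathbb S)$, $\mathrm{GRASS}(\mathbb S)$ and $\operatorname{Rep}(\mathbb S)$ are irreducible, rational and smooth.*

*Consequently, a component of $\mathrm{GRASS}(A,\mathbf d)$ with generic layering $\mathbb S$ equals $\overline{\mathrm{GRASS}(\mathbb S)}$, is rational, and has all its singular points outside $\mathrm{GRASS}(\mathbb S)$. The same holds with $\operatorname{Rep}$ in place of $\mathrm{GRASS}$.*

*Proof.* Write $\mathbb S=(\mathbb S_0,\mathbb S_1,\mathbb S_2)$, allowing zero terms, and let $M$ have layering $\mathbb S$. Suppose $y\in e_iM$ and $J^2y\ne0$. Then $J^2e_i$ is nonzero and semisimple, so it is the simple socle of the indecomposable injective module $Ae_i$. The map $Ae_i\to M$, $a\mapsto ay$, is therefore injective, and it splits. Repeating this step gives
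$$M=W\oplus M_0,\qquad J^2M_0=0,$$
where $W$ is projective and injective with $\operatorname{soc}W=J^2W\cong\mathbb S_2$. So $W$ is the injective envelope of $\mathbb S_2$. In particular, $W$ and the layering $\mathbb S'=(\mathbb S_0',\mathbb S_1',0)$ of $M_0$ depend only on $\mathbb S$.

Write $P=W\oplus P_0$, where $P_0$ is a projective cover of $\mathbb S'_0$. Let $X$ be the variety of submodules $C_0\subseteq P_0$ with $\mathbb S(P_0/C_0)=\mathbb S'$. This condition says that $J^2P_0\subseteq C_0\subseteq JP_0$ and $JP_0/C_0\cong\mathbb S'_1$. Hence $X$ is a product of Grassmannians of subspaces of the spaces $e_i(JP_0/J^2P_0)$.

Consider the open set
$$U=\{C\in\mathfrak{Grass}(\mathbb S)\mid C\cap W=0\}.$$
It meets every $\operatorname{Aut}_A(P)$-orbit, because $W\oplus M_0\cong P/(0\oplus C_0)$ for some $C_0\in X$. We claim that $U$ is a vector bundle over $X$.

A submodule $C\subseteq P$ with $C\cap W=0$ is the graph of a homomorphism $\varphi:C_0\to W$, where $C_0$ is the projection of $C$ to $P_0$. Since $W$ is injective, the sequence
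$$0\to W\to P/C\to P_0/C_0\to0$$
splits. Thus $C\in U$ if and only if $C_0\in X$.

The graphs of all *linear* maps $C_0\to W$, for $C_0\in X$, form a subvariety of the Grassmannian of $P$ which is a vector bundle over $X$ with fibres $\operatorname{Hom}_K(C_0,W)$. Inside it, $U$ is the kernel of the bundle map $\varphi\mapsto(\varphi a-a\varphi)_a$, where $a$ runs through a basis of $A$. The fibres $\operatorname{Hom}_A(C_0,W)$ of this kernel have constant dimension, since $\operatorname{Hom}_A(-,W)$ is exact and all $C_0\in X$ have the same composition factors. So $U$ is a subbundle, as claimed.

It follows that $U$ is irreducible, rational and smooth. By (O2), so is $\mathfrak{Grass}(\mathbb S)$. By Section 3, so are $\mathrm{GRASS}(\mathbb S)$ and $\operatorname{Rep}(\mathbb S)$. A component with generic layering $\mathbb S$ then contains $\mathrm{GRASS}(\mathbb S)$, resp. $\operatorname{Rep}(\mathbb S)$, as a dense open subset, which gives the remaining assertions. $\square$

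## 5. Affine and projective equations

### A. Equations for $\mathfrak{Grass}(\sigma)$

Let $\sigma$ be a skeleton with layering $\mathbb S$, and let $V_l\subseteq V$ be the span of its paths of length at least $l$. Every $x\in R(\sigma)$ satisfies $V_l\subseteq J^lV_x$. By comparing dimension vectors, $\mathbb S(V_x)=\mathbb S$ if and only if all these inclusions are equalities. Hence Lemma 2.1 gives
$$\mathfrak{Grass}(\sigma)\cong\{x\in R(\sigma)\mid x_\alpha(V_l)\subseteq V_{l+1}\text{ for all }\alpha,l\}.\tag{5.1}$$
So the equations of $\mathfrak{Grass}(\sigma)$ are the relations of $A$, evaluated on matrices in which certain entries are fixed to be $0$ or $1$. It also follows that $\mathrm{GRASS}(\sigma)$ is closed in $U(\sigma)$.

**Corollary 5.1.** *If $I$ is generated by all paths of length $L+1$, then every nonempty $\operatorname{Rep}(\mathbb S)$ and every component of $\operatorname{Rep}(A,\mathbf d)$ is rational.*

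*Proof.* Let $E$ be the vector space of all tuples $(x_\alpha)$ with $x_\alpha(V_l)\subseteq V_{l+1}$ for all $\alpha,l$. The relations hold identically on $E$. So each $\mathfrak{Grass}(\sigma)$ is an affine space by (5.1), and Theorem 3.2(II) applies.

It remains to recall why $\operatorname{Rep}(\mathbb S)$ is irreducible (see [1, Section 5] and [6, Section 3]). It is the image of $\prod_i\mathrm{GL}_{d_i}\times E'$ under conjugation, where $E'\subseteq E$ is the open set on which $J^lV_x=V_l$ for all $l$. $\square$

### B. Plücker coordinates

Assume $\mathrm{GRASS}(\sigma)\ne\varnothing$, so that $V$ may be identified with the span of $\sigma$ in $\mathbf P$. We use the coordinates of [9, Section 6].

Among the paths $z_r$ and $\alpha b$ (for $b\in\sigma$ and arrows $\alpha$), choose a set $\sigma'$ such that $\sigma\sqcup\sigma'$ is a basis of their span in $\mathbf P$. Extend this to an ordered basis $B$ of $\mathbf P$ consisting of paths. The Plücker coordinates $Y_H$ are indexed by the subsets $H\subseteq B$ of cardinality $|B|-d$. Write $Y_0$ for $Y_{B\setminus\sigma}$. Then $U(\sigma)$ is the part of $\mathrm{GRASS}(A,\mathbf d)$ where $Y_0\neq0$, and there we normalize $Y_0=1$.

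Let $N_0$ be the set of pairs $(b',b)\in\sigma'\times\sigma$ with equal end points and $\operatorname{length}(b)\ge\operatorname{length}(b')$. For $C\in\mathrm{GRASS}(\sigma)$, (2.2) and (5.1) give
$$f_C(b')=\sum_{b\,:\,(b',b)\in N_0}c_{b',b}\,b\qquad(b'\in\sigma')\tag{5.2}$$
for a unique $c\in\mathbb A^{N_0}$. By the choice of $\sigma'$, (2.2) expresses $(x,v)$ as an affine-linear function of $c$. Then (2.1) expresses $f_C(w)$ as a polynomial in $c$ for each remaining $w\in B$. The Plücker vector of $C$ is thus the value at $c$ of a polynomial map
$$\rho(c)=(\rho_H(c))_H=\bigwedge_{w\in B\setminus\sigma}\bigl(w-f_C(w)\bigr).$$

By (5.2), the coordinate of $\rho(c)$ whose index arises from $B\setminus\sigma$ on replacing $b'$ by $b$ is $\pm c_{b',b}$, with a sign depending only on the ordering of $B$. So there is a signed coordinate projection $\lambda$ with $\lambda\rho=\mathrm{id}$ on $\mathbb A^{N_0}$ and $\rho\lambda=\mathrm{id}$ on $\mathrm{GRASS}(\sigma)$.

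**Theorem 5.2** (cf. [9, Theorem 6.4 and Final Observation 6.5]). *Let $Z$ be a closed subvariety of $\mathrm{GRASS}(\sigma)$, for instance an irreducible component, and let $\overline Z$ be its projective closure. Then $\lambda(Z)$ is closed in $\mathbb A^{N_0}$. If the polynomials $\tau_k$ define $\lambda(Z)$, then $\overline Z\cap\{Y_0\ne0\}$ equals $Z$ and is the zero locus of*
$$Y_0-1,\qquad Y_H-\rho_H(\lambda Y),\qquad \tau_k(\lambda Y).$$
*The homogenization with respect to $Y_0$ of the ideal they generate defines $\overline Z$.*

*Proof.* By (5.1), $Z$ is closed in $U(\sigma)$, and hence in the affine space $Y_0=1$. This gives $\overline Z\cap\{Y_0\ne0\}=Z$, and shows that $\lambda(Z)=\rho^{-1}(Z)$ is closed.

The listed polynomials vanish on $Z$. Conversely, if they vanish at $y$, then $\lambda y=\lambda z$ for some $z\in Z$, and so $y=\rho\lambda y=\rho\lambda z=z$. The last assertion is the standard description of a projective closure. $\square$

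For $Z=\mathrm{GRASS}(\sigma)$, suitable $\tau_k$ are obtained by substituting the affine-linear function $x=x(c)$ into the equations (5.1). For a component, one takes equations of the matching component of that affine variety.
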